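# Sensitivity to arbitrarily weak measurement of single atom dynamics in a mixed phase space

Claude

*Autonomous unpublished manuscript*

**Abstract.** An atom in a modulated standing wave is monitored by homodyne detection, and two independent runs start from the same coherent state. Simulations suggest that the two conditional states become orthogonal when the initial point is chaotic. We prove this in the semiclassical limit and determine when it happens. Let $h$ be the effective Planck constant, $D\le1$ the measurement strength and $\lambda>0$ the Lyapunov exponent. For typical initial points the states become orthogonal once $Dt$ is large and $t$ exceeds $\ln(1/h)/2\lambda$. Neither condition can be weakened. We assume no global ergodicity, mixing or uniform hyperbolicity, and $1/D$ may lie far beyond the Ehrenfest and Heisenberg times. On Diophantine invariant curves the states stay parallel for $t\ll(Dh)^{-1/3}$.

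## I. INTRODUCTION

Unitary evolution preserves the angle between state vectors, so classical instability has to show itself in a quantum system in some other way. Schack and Caves [1] proposed to perturb the system at random and examine the angles between the vectors produced by different perturbation histories. Breslin and Milburn [2] took the perturbation to be the back action of a measurement on a kicked top.

Liu, Hug and Milburn [3] carried this idea to a single atom in a cavity under continuous homodyne detection. They simulated two initial states at $h=0.25$ and $D=0.001$. The angles clustered near $\pi/2$ for the state in the chaotic sea and were smaller for the state in an island.

The mean squared overlap of two conditional states is the purity of the averaged state, so the question also belongs to the study of decoherence in chaotic systems [4]. Semiclassical and linear response arguments predict that weak noise lowers the purity of a chaotic state at the golden rule rate after a logarithmic delay, and acts more slowly on regular states [5–7]. These arguments suggest the time scales found below, but they are not proofs.

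The rigorous results known to us need stronger noise or special dynamics. Fannjiang, Nonnenmacher and Wołowski [8] found the relaxation time of quantized Anosov maps for noise amplitudes above $h^{1/E}$, with $E>1$. For noise below the Planck scale they obtained exact asymptotics for linear maps and a lower bound in general. Classical Fokker–Planck dynamics has been justified beyond the Ehrenfest time for diffusion much larger than $h^{4/3}$, a threshold that cannot be lowered in general [9,10]. The momentum diffusion in Ref. [3] is only of order $Dh^2$, and its phase space is mixed.

In this paper we prove a sharp orthogonality criterion in that weak regime, for the model of Ref. [3] and for its pulsed version. The proof does not follow the wave function for long times. It shows first that a state which keeps its purity cannot spend much time in the chaotic region. It then shows that such a state would have to return there often. The first step borrows from Anantharaman and Nonnenmacher [11] the idea of setting dynamical entropy against an uncertainty principle, which they used for eigenfunctions of Anosov flows. The second adapts Khintchine's recurrence argument [12].

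## II. THEORETICAL MODEL OF THE MONITORED ATOM

We measure time in modulation periods and work on $L^2(\mathbb R)$, with $[\hat x,\hat p]=ih$. The conditional state of Ref. [3] obeys

$$d\psi=\Big[-\frac ih\hat H-Dm\,(\hat J-\langle\hat J\rangle)^2\Big]\psi\,ds+\sqrt{2Dm}\,(\hat J-\langle\hat J\rangle)\psi\,dW,\tag{1}$$

where

$$\hat H=\tfrac12a(s)\hat p^2+\xi m(s)\hat J,\qquad \hat J=-\cos\hat x .$$

The functions $a$ and $m$ have period one. We put $\bar m=\int_0^1m\,ds$ and treat two modulations.

* **Sinusoidal.** Here $a=2\pi$ and $m=2\pi(1-2\epsilon_0\cos2\pi s)$, with $0\le\epsilon_0\le\frac12$. This is the model of Ref. [3].
* **Pulsed.** Here $(a,m)=(0,2)$ in the first half of each period and $(2,0)$ in the second. The classical period map is the standard map $p'=p-\xi\sin x$, $x'=x+p'$.

The initial state is the coherent state $|z\rangle$ centered at $z=(x,p)$, with both variances $h/2$. The averaged state $\rho_z(s)=\mathcal E_s(|z\rangle\langle z|)$ solves

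$$\dot\rho=-\frac ih[\hat H,\rho]-Dm\,[\hat J,[\hat J,\rho]].\tag{2}$$

Two independent records give states $\psi_1,\psi_2$ at the angle $\theta=\cos^{-1}|\langle\psi_1|\psi_2\rangle|$. Independence and Eq. (2) give

$$P_z(t):=\mathbb E\cos^2\theta=\operatorname{Tr}\rho_z(t)^2,\qquad \dot P_z=-2Dm\,\|[\hat J,\rho_z]\|_2^2,\tag{3}$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Thus $P_z\to0$ means that $\theta\to\pi/2$ in probability, and $P_z\to1$ means that $\theta\to0$.

Let $\Phi_s$ be the classical flow and $\Phi=\Phi_1$. The map $\Phi$ acts on $\mathcal M=\mathbb R^2/\Gamma$, where $\Gamma=2\pi\mathbb Z\times\{0\}$ in the sinusoidal case and $\Gamma=(2\pi\mathbb Z)^2$ in the pulsed case. We call a smooth closed curve *Diophantine* if some power $\Phi^q$ preserves it and is smoothly conjugate on it to a Diophantine rotation. In the sinusoidal case, KAM theory gives such curves with $q=1$ around the cylinder at arbitrarily large positive and negative momenta [13]. Every orbit therefore lies in a compact invariant region, and the Lyapunov exponent $\lambda(z)\ge0$ exists almost everywhere. Write $\ell=\ln(1/h)$.

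**Theorem 1.** *Let $h\to0$, and let $D\in(0,1]$ and the integer $t\ge1$ depend arbitrarily on $h$. In the sinusoidal case assume that $D\ge h^{2-c}$ for some $c>0$. Fix $\alpha>0$.*

*(a) If $Dt\to\infty$ and $t\ge\alpha\ell$, then $P_z(t)\to0$ in measure on every bounded subset of $\{z:2\alpha\lambda(z)>1\}$.*

*(b) If $t\le\alpha\ell$, then $P_z(t)\to1$ for almost every $z$ with $2\alpha\lambda(z)<1$.*

*(c) For all $z$, $P_z(t)\ge e^{-8\bar mDt}$.*

**Theorem 2.** *If $z$ lies on a Diophantine curve, then $1-P_z(t)\le C\sqrt{Dht^3}$ for all $t\ge1$ and $D,h\in(0,1]$. The constant depends only on the model and the curve.*

We use two results of Pesin [14]. Up to a null set, $\{\lambda>0\}$ is a countable union of ergodic components of positive area. On each component, $\lambda$ is constant and equals the Kolmogorov–Sinai entropy of normalized area. It suffices to prove Theorem 1(a) on one component $\Omega$, which we now fix, with exponent $\lambda$.

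## III. PHASE SPACE DESCRIPTION OF THE ATOMIC MOTION

### A. Coherent states and ensembles

Put $d\nu(w)=dw/2\pi h$. The map $(\mathcal B\phi)(w)=\langle w|\phi\rangle$ is an isometry into $L^2(\mathbb R^2,\nu)$. We identify a set $A\subset\mathcal M$ with its periodic lift. Integrals against $d\nu$ run over the lift, while integrals against $dw$ and the area $|A|$ refer to $\mathcal M$. Define

$$\Pi_A=\mathcal B^\dagger1_A\mathcal B,\qquad \mu_\rho(A)=\operatorname{Tr}(\rho^2\Pi_A)=\int_A\big\|\rho|w\rangle\big\|^2d\nu(w).$$

The measure $\mu_\rho$ distributes the purity of $\rho$ over phase space.

Let $U_s$ be the propagator of $\hat H$, and set

$$\hat J(s)=U_s^\dagger\hat JU_s,\qquad J_s(w)=-\cos x_s(w),\qquad g_s(w)=\big(\hat J(s)-J_s(w)\big)|w\rangle,$$

where $x_s(w)$ is the position of $\Phi_sw$.

Phase space translations by elements of $\Gamma$ commute with $\hat J$, and the evolution over a period permutes them. In the pulsed case it turns the translation by $(0,2\pi)$ into that by $(2\pi,2\pi)$, for every $h$. Hence, whenever $m(s)>0$, these translations commute with $\hat J(s)$, and $J_s$ is a function on $\mathcal M$. Only such times contribute to the time integrals below.

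Call a family of positive operators $\sigma_z$ *covariant* if replacing $z$ by $z+\gamma$, with $\gamma\in\Gamma$, conjugates it by the translation through $S\gamma$, for a fixed automorphism $S$ of $\Gamma$. A family of vectors is covariant if the associated rank one operators are. For two covariant families, summing over lattice cells gives

$$\int_{\mathcal M}dz\int d\nu(w)\operatorname{Tr}(\sigma_z\sigma'_w)=\int_{\mathcal M}dw\int d\nu(z)\operatorname{Tr}(\sigma_z\sigma'_w).\tag{4}$$

An *ensemble* is a covariant family of density matrices $\rho_z$, $z\in\Omega$, with $\int_\Omega\rho_z\,d\nu(z)\le1$. The states $\rho_z(k)$ form an ensemble for every integer $k$, because $\mathcal E_k(1)=1$. Write $\langle\!\langle f\rangle\!\rangle=\int_\Omega f(z)\,dz$. Equation (4) and $\rho_z^2\le\rho_z$ show that, for any ensemble and any covariant vectors $f_w$,

$$\Big\langle\!\!\Big\langle\int_A\|\rho_zf_w\|^2d\nu(w)\Big\rangle\!\!\Big\rangle\le\int_A\|f_w\|^2dw,\qquad \langle\!\langle\mu_{\rho_z}(A)\rangle\!\rangle\le|A|.\tag{5}$$

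### B. Wave packets

The first two estimates below are standard [15]. A prime on $\Phi_s$ denotes its Jacobian matrix.

**Lemma 1.** *For all $z,w,s$ and every positive integer $k$,*

$$|\langle w|U_s|z\rangle|\le C_ke^{C_k|s|}\big(1+|w-\Phi_sz|^2/h\big)^{-k},\tag{6}$$

$$|\langle w|U_s|z\rangle|\le\big(2/\|\Phi_s'(z)\|\big)^{1/2}+C\sqrt h\,e^{C|s|}.\tag{7}$$

*For almost every $z$, if $0<b<\frac12-\alpha\lambda(z)$ and $h$ is small enough, then*

$$\|g_s(z)\|\le h^b\qquad(|s|\le\alpha\ell).\tag{8}$$

*Proof.* Move with the orbit $(x_s,p_s)=\Phi_sz$, using $X=(\hat x-x_s)/\sqrt h$ and $Y=(\hat p-p_s)/\sqrt h$. In this frame the state $\phi_s$ starts as the oscillator ground state and evolves under $\frac12aY^2+v_s(X)$. Here $v_s(0)=v_s'(0)=0$, all derivatives of order at least two are bounded, and $v_s'''=O(\sqrt h)$.

Let $\mathcal N=1+X^2+Y^2$. The commutator of the generator with $\mathcal N^k$ is a sum of products of at most $2k$ factors $X,Y$ with bounded coefficients. Gronwall's inequality gives $\|\mathcal N^k\phi_s\|\le C_ke^{C_k|s|}$. Applied to a coherent state at scaled distance $R$, the operator $\mathcal N^{-k}$ gives a vector of norm at most $C_k(1+R^2)^{-k}$. This proves Eq. (6).

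Replacing $v_s$ by its quadratic part changes $\phi_s$ by at most $C\sqrt h\,e^{C|s|}$, by Duhamel's formula. The result is a Gaussian of covariance $\frac h2\Phi_s'\Phi_s'^{\,T}$. Its squared overlap with any coherent state is at most $2(2+\operatorname{tr}\Phi_s'\Phi_s'^{\,T})^{-1/2}$, which proves Eq. (7).

For Eq. (8), take a small $\epsilon>0$, and put $\delta=h^{1/2-\epsilon}$ and $N=\lceil\alpha\ell\rceil$. For $|s|\le1$, cut the kernel of $\mathcal BU_s\mathcal B^\dagger$ off outside $|w'-\Phi_sw|\le\delta$. By Eq. (6) and Schur's test, this costs $O(h^2)$ in operator norm. After iteration, $\mathcal BU_s|z\rangle$ is supported, up to norm $O(h)$, on endpoints of pseudo-orbits from $z$ with errors at most $\delta$.

The deviation $\zeta_k$ of a pseudo-orbit from the true orbit satisfies

$$\zeta_{k+1}=\Phi'(\Phi^kz)\zeta_k+O(|\zeta_k|^2+\delta).$$

Oseledets regularity [14] gives $\|(\Phi^{k-j})'(\Phi^jz)\|\le C(z)e^{\lambda(z)(k-j)+\epsilon N}$ for $0\le j\le k\le N$. Hence

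$$|\zeta_k|\le Ce^{\epsilon N}\sum_{j\le k}e^{\lambda(z)(k-j)}\big(\delta+|\zeta_{j-1}|^2\big),\qquad\zeta_{-1}=0.$$

Choose $\epsilon$ so that $\delta e^{(\lambda(z)+4\epsilon)N}=o(h^b)$. For small $h$, induction then gives $|\zeta_k|\le\delta e^{\lambda(z)k+2\epsilon N}=o(h^b)$. Negative times are treated in the same way.

Finally, the position marginal of $|\mathcal B\phi|^2$ is $|\phi|^2$ smoothed by a Gaussian of variance $h/2$. Since the cosine is Lipschitz, Eq. (8) follows. ∎

Equation (2) is also the average of a random unitary evolution. We have $\mathcal E_s(\rho)=\mathbb E\,V_s\rho V_s^\dagger$, where

$$dV=-\frac ih\hat HV\,ds-i\sqrt{2Dm}\,\hat JV\circ d\tilde W .$$

In particular, $\mathcal E_s$ contracts $\|\cdot\|_2$. On a narrow packet this noise acts only as a phase. Define

$$R_t=U_t^\dagger V_t,\qquad\varphi_t(w)=\int_0^t\sqrt{2Dm}\,J_s(w)\,d\tilde W_s,\qquad d_t(w)=\Big(2D\int_0^tm\|g_s(w)\|^2ds\Big)^{1/2}.$$

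**Lemma 2.** *We have*

$$\mathbb E\big\|R_t|w\rangle-e^{-i\varphi_t(w)}|w\rangle\big\|^2\le d_t(w).\tag{9}$$

*Consequently $\langle w|U_t^\dagger\rho_w(t)U_t|w\rangle\ge1-d_t(w)$ and $P_w(t)\ge1-2d_t(w)$.*

*Proof.* Put $Z=\hat J(s)-J_s(w)$. By Itô's formula, $u=\mathbb E\,e^{i\varphi_s}R_s|w\rangle$ solves $\dot u=-DmZ^2u$. Therefore

$$\frac d{ds}\big\|u-|w\rangle\big\|^2\le2Dm\big(\|g_s\|\,\|Zu\|-\|Zu\|^2\big)\le\tfrac12Dm\|g_s\|^2 .$$

The left side of Eq. (9) equals $2\operatorname{Re}(1-\langle w|u\rangle)\le2\|u-|w\rangle\|\le d_t(w)$. The other claims follow from $1-|\langle\phi|\phi'\rangle|^2\le\|\phi-\phi'\|^2$ for unit vectors, and from $\operatorname{Tr}\rho^2\ge\langle\phi|\rho|\phi\rangle^2$. ∎

### C. The classical signal

We next show that approximate knowledge of the signal $J(w)=(J_s(w))_s$ confines a typical chaotic point to little more than one Planck area. For $0<\eta\le\frac14$ put

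$$n=\Big\lfloor\frac{(1-\eta)\ell}{2\lambda}\Big\rfloor,\qquad\|y\|_n^2=\frac1{2n}\int_{-n}^nm\,|y_s|^2ds .$$

**Lemma 3.** *There are $\varepsilon>0$ and sets $G=G_h\subset\Omega$, with $|\Omega\setminus G|\to0$, such that for small $h$ and every function $y$,*

$$\big|\{w\in G:\|J(w)-y\|_n\le\varepsilon\}\big|\le h^{1-2\eta}.\tag{10}$$

*Proof.* Let $F(w)\in L^2([0,1],m\,ds)$ be the signal during one period. The sequence $F(\Phi^kw)$ determines $w\in\mathcal M$ up to at most four choices. In the sinusoidal case, equality of $\cos x_s$ on an interval forces $w'=\pm w$. In the pulsed case, $\cos x_0$ and $\cos x_1$ fix $x_0$ and $x_1$ up to signs, and these fix $p_0$ modulo $2\pi$.

A finite-to-one factor has the same entropy as the original system, so this sequence has entropy $\lambda$. We can thus partition the signal space into finitely many cells whose symbol sequence has entropy above $\lambda(1-\eta/2)$.

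Choose compact subsets of the cells that together contain $F(w)$ with probability at least $1-\epsilon$. Their mutual distances exceed some $2\varrho>0$. Let $G$ consist of the points with two properties:

* The symbols at times $-n\le k<n$ define a cylinder of area at most $e^{-2n\lambda(1-\eta/2)}$.
* At most a fraction $2\epsilon$ of the signals $F(\Phi^kw)$ at those times miss the compact sets.

The Shannon–McMillan–Breiman and Birkhoff theorems give $|\Omega\setminus G|\to0$.

Suppose that $w\in G$ and $\|J(w)-y\|_n\le\varepsilon$. The signal is within $\varrho$ of $y$ in all but a fraction $\varepsilon^2/\varrho^2$ of the periods. A ball of radius $\varrho$ meets at most one of the compact sets. So $y$ determines all but a fraction $2\epsilon+\varepsilon^2/\varrho^2$ of the symbols of $w$.

If first $\epsilon$ and then $\varepsilon$ is chosen small enough, at most $e^{n\lambda\eta/2}$ words are possible. Their cylinders have total area at most $e^{-2n\lambda(1-3\eta/4)}\le h^{1-2\eta}$. ∎

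### D. Invariant curves

Near a Diophantine curve, the Birkhoff normal form [16] provides, for each $N$, smooth coordinates $(\vartheta,I)$ in which the curve is $I=0$ and

$$\Phi^q(\vartheta,I)=\big(\vartheta+\omega+O(I),\ I+O(I^N)\big).\tag{11}$$

We use the Weyl quantization $\operatorname{Op}$ of symbols whose $k$th derivatives are $O(h^{-k\delta})$, with $0<\delta<\frac14$ [17]. These operators are uniformly bounded. Both $\operatorname{Op}f\operatorname{Op}f'-\operatorname{Op}(ff')$ and $\operatorname{Op}f-\mathcal B^\dagger f\mathcal B$ are $O(h^{1-2\delta})$.

The Moyal expansion shows that $(i/h)[\hat H,\operatorname{Op}f]$ is the quantized Poisson bracket up to $O(h^{2-3\delta})$, and that $[\hat J,[\hat J,\operatorname{Op}f]]=O(h^{2-2\delta})$. Hence, for bounded $s$ and $0\le D\le1$,

$$\mathcal E_s^\dagger(\operatorname{Op}f)=\operatorname{Op}(f\circ\Phi_s)+O(h^{2-3\delta}).\tag{12}$$

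**Lemma 4.** *Under the assumptions of Theorem 1, there is a fixed set $M$ of finite area such that $\operatorname{Tr}(\rho_z(k)\Pi_M)\to1$, uniformly for $z\in\Omega$ and integers $0\le k\le\lceil\ell/D\rceil$.*

*Proof.* In the pulsed case take $M=\mathcal M$.

In the sinusoidal case, choose two Diophantine curves that enclose $\Omega$ at a positive distance, and let $M$ be a strip containing both in its interior. Let $f$ be zero between the curves and one outside them, with smooth steps of the form $\chi(I/h^\delta)$ at the curves. Take $\delta<c/6$.

For large $N$, Eq. (11) gives $f\circ\Phi-f=O(h^2)$ in the symbol class. By Eq. (12), the expectation of $\operatorname{Op}f$ changes by $O(h^{2-3\delta})$ per period. It is initially $o(1)$, so it remains $o(1)$ for the stated times. Finally, $1-\Pi_M\le\mathcal B^\dagger f\mathcal B=\operatorname{Op}f+o(1)$. ∎

## IV. SENSITIVITY TO THE DIFFUSION CONSTANT

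We now prove Theorem 1(a) on $\Omega$, assuming $2\alpha\lambda>1$. After passing to subsequences, either $D\ell\to\infty$ or $D\ell$ is bounded. Both cases use the following choices.

Put $\tau=\lfloor\kappa\ell\rfloor$, where $0<\kappa\le\min(\alpha-1/2\lambda,\,1/4\lambda)$. Take $\kappa$ so small that $h^{-1/8}$ bounds the Lipschitz constants of $\Phi^{\pm\tau}$, the factor $e^{C_2\tau}$ in Eq. (6) and the factor $e^{C\tau}$ in Eq. (7). Set $\beta=\kappa\lambda/4$ and $\eta=\beta/4$, and take $n,\varepsilon,G$ from Lemma 3. Then $\tau\le n$ and $\tau+n\le\alpha\ell$.

Remove from $G$ a set of vanishing area, so that every $w\in G$ satisfies

$$\|g_s(w)\|\le h^{\eta/4}\quad(|s|\le n,\ m(s)>0),\qquad|\langle w'|U_\tau|w\rangle|\le2h^\beta\quad(\text{all }w').\tag{13}$$

The first bound comes from Eq. (8). The second comes from Eq. (7), since $\|(\Phi^\tau)'(w)\|\ge h^{-2\beta}$ outside a set of vanishing area. Equation (6) with $k=2$ also gives, for small $h$,

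$$\int_{|w'-\Phi^\tau w|>h^{1/4}}|\langle w'|U_\tau|w\rangle|\,d\nu\le h^{1/4},\tag{14}$$

whether we integrate over $w$ or over $w'$.

By regularity of area and a diagonal choice, there are compact sets $K=K_h\subset\Omega$, with $|\Omega\setminus K|\to0$, whose closed $h^{1/8}$-neighborhoods $O$ satisfy $|O\setminus\Omega|\to0$.

### A. The case $D\ell\to\infty$

Since $P_z$ is nonincreasing, it suffices to show that $P_z(\tau+n)\to0$. We may restrict to $z\in G\cap\Phi^{-\tau}K$. In this subsection, errors tend to zero in measure with respect to $z$.

Put $\psi=U_\tau|z\rangle$ and $\mu=|\mathcal B\psi|^2\nu$. As $z$ ranges over $\Omega$, these pure states form an ensemble. By Eq. (14), $\mu$ is concentrated within $h^{1/4}$ of $\Phi^\tau z$, and hence in $O$. Equation (5) gives $\mu(O\setminus G)\to0$, so $\mu(G)\to1$.

Lemma 2 gives $\|\rho_z(\tau)-|\psi\rangle\langle\psi|\|_2\to0$. Therefore

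$$P_z(\tau+n)=\mathbb E|\langle R\psi|R'\psi\rangle|^2+o(1),$$

where $R,R'$ are independent copies of $R_n$.

Apply Eq. (5) to $f_w=R^\dagger|w\rangle-e^{i\varphi_n(w)}|w\rangle$. By Eqs. (9) and (13), $\mathbb E\|f_w\|^2\to0$ uniformly on $G$. Thus $\mathcal BR\psi-e^{-i\varphi_n}\mathcal B\psi$ tends to zero in mean square on $G$. Both terms are unit vectors, and the second is concentrated on $G$, so the convergence holds on the whole plane. Averaging the Gaussian phases gives

$$P_z(\tau+n)=\iint\exp\Big(-2D\int_0^nm\,|J_s(w)-J_s(w')|^2ds\Big)d\mu(w)\,d\mu(w')+o(1).\tag{15}$$

Most points drawn from $\mu$ have nearly the same past signal. Indeed, for $-n\le s\le0$,

$$\big(J_s(w)-J_{s+\tau}(z)\big)\langle w|\psi\rangle=\langle w|U_\tau\,g_{s+\tau}(z)\rangle-\langle g_s(w)|\psi\rangle .$$

By Eqs. (5) and (13), both terms on the right are small in $L^2(G,\nu)$. So, outside a set of $\mu$-measure $o(1)$, we have $w\in G$, $|w-\Phi^\tau z|\le h^{1/4}$ and

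$$\int_{-n}^0m\,|J_s(w)-J_{s+\tau}(z)|^2ds\le n\varepsilon^2 .$$

Fix $w'$. By Lemma 3, those such $w$ that also satisfy $\int_0^nm|J_s(w)-J_s(w')|^2ds\le n\varepsilon^2$ occupy an area of at most $h^{1-2\eta}$. By Eq. (13), their $\mu$-measure is $O(h^{2\beta-2\eta})\to0$.

For the remaining pairs, the integrand in Eq. (15) is at most $e^{-2Dn\varepsilon^2}\to0$. This settles the first case.

### B. The case of bounded $D\ell$

Now orthogonality must develop over many Ehrenfest times. We begin with a statement about the Hamiltonian evolution alone. Put $L=n+\tau$.

**Lemma 5.** *Let $\rho_z$ be an ensemble, depending on $h$, such that*

$$\Big\langle\!\!\Big\langle\frac1\ell\int_{-L}^Lm\,\|[\hat J(s),\rho_z]\|_2^2\,ds\Big\rangle\!\!\Big\rangle\to0.\tag{16}$$

*Then $\langle\!\langle\mu_{\rho_z}(\Omega)\rangle\!\rangle\to0$.*

*Proof.* We drop the index $z$. An error "in the mean" is bounded by a function of $z$ whose integral over $\Omega$ has the stated size. We first concentrate $\mu_\rho$ on a small set, and then apply an uncertainty estimate.

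*Step 1.* For a vector $u$ with $\|u\|\le1$, define the signal $y^u_s=\langle u|\hat J(s)|u\rangle$. Since $\bar m<9$,

$$\|y^u-y^{u'}\|_n\le6\|u-u'\|.$$

Let $u_w$ be the normalization of $\rho|w\rangle$, which is defined $\mu_\rho$-almost everywhere. The identity

$$\big(\hat J(s)-J_s(w)\big)\rho|w\rangle=[\hat J(s),\rho]\,|w\rangle+\rho\,g_s(w)$$

implies

$$\int_G|y^{u_w}_s-J_s(w)|^2d\mu_\rho\le2\|[\hat J(s),\rho]\|_2^2+2\int_G\|\rho\,g_s(w)\|^2d\nu .$$

Average over $s$ with weight $m$, and use Eqs. (5), (13) and (16). We find that $\|y^{u_w}-J(w)\|_n\le\varepsilon/2$ on $G$, outside a set whose $\mu_\rho$-measure is $o(1)$ in the mean.

Fix an integer $r$. Let $Q$ project onto the eigenvalues of $\rho$ that are at least $1/r$. Its rank is at most $r$, and

$$\int\|(1-Q)u_w\|^2d\mu_\rho=\|(1-Q)\rho\|_2^2\le1/r .$$

Thus $\|(1-Q)u_w\|\le\varepsilon/24$ outside a set of measure $C/r$.

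The unit ball in the range of $Q$ has an $\varepsilon/24$-net $u_1,\dots,u_N$, where $N$ depends only on $r$ and $\varepsilon$. Let

$$E=\{w\in G:\ \|J(w)-y^{u_k}\|_n\le\varepsilon\ \text{for some }k\}.$$

Every point of $G$ outside the two exceptional sets belongs to $E$. Lemma 3 and Eq. (5) now give

$$|E|\le Nh^{1-2\eta},\qquad\mu_\rho(\Omega\setminus E)\le C/r+o(1)\quad\text{in the mean}.\tag{17}$$

*Step 2.* Step 1 also applies to the ensemble $\rho^-=U_\tau^\dagger\rho U_\tau$, because $\|[\hat J(s),\rho^-]\|_2=\|[\hat J(s-\tau),\rho]\|_2$. It yields a set $E^-\subset G$. Put

$$A=E\cap\Phi^\tau K,\qquad A^-=E^-\cup O^c,$$

and consider the kernel $\langle w'|U_\tau|w\rangle$ for $w'\in A$ and $w\in A^-$.

The part with $|w'-\Phi^\tau w|>h^{1/4}$ has operator norm at most $h^{1/4}$, by Eq. (14). In the remaining part, $w$ lies in $O$ and hence in $E^-$, so the entries are at most $2h^\beta$. A disk of radius $h^{1/4}$ and its preimage under $\Phi^\tau$ both project injectively to $\mathcal M$. Schur's test and Eq. (17) therefore give

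$$\|1_A\mathcal BU_\tau\mathcal B^\dagger1_{A^-}\|\le h^{1/4}+Nh^{\beta-2\eta}\to0 .$$

Split $\mathcal B\rho^-$ into its parts on $A^-$ and on the complement $O\setminus E^-$. This gives

$$\mu_\rho(A)^{1/2}=\|1_A\mathcal BU_\tau\rho^-\|_2\le o(1)+\mu_{\rho^-}(O\setminus E^-)^{1/2}.$$

By Eqs. (5) and (17), both $\mu_{\rho^-}(O\setminus E^-)$ and $\mu_\rho(\Omega\setminus A)$ are at most $C/r+o(1)$ in the mean. The same is then true of $\mu_\rho(\Omega)$. Let $r\to\infty$ after $h\to0$. ∎

We apply Lemma 5 to the monitored atom. For an integer $k\ge L$, put $\Delta_k=P_z(k-L)-P_z(k+L)$. Duhamel's formula, the bound $\|[\hat J,X]\|_2\le2\|X\|_2$ and Eq. (3) give, for $|s|\le L$,

$$\|\rho_z(k+s)-U_s\rho_z(k)U_s^\dagger\|_2\le2D\int_{k-L}^{k+L}m\,\|[\hat J,\rho_z]\|_2\,ds'\le C\sqrt{D\ell\,\Delta_k}.$$

Using Eq. (3) again, we obtain

$$\frac1\ell\int_{-L}^Lm\,\|[\hat J(s),\rho_z(k)]\|_2^2\,ds\le\frac{\Delta_k}{D\ell}+CD\ell\,\Delta_k\le\frac{C'\Delta_k}{D\ell}.$$

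Since $\sum_k\Delta_k\le2L$, the average of the left side over $L\le k<T$ is $O(1/DT)$.

Suppose that $DT\to\infty$. Then $L/T\to0$, and for all but a vanishing fraction of $k<T$ the quantity in Eq. (16) is at most $(DT)^{-1/2}$. Lemma 5 applies to every sequence of such $k$, and hence uniformly to them. Therefore

$$\frac1T\sum_{k=0}^{T-1}f(k)\to0,\qquad f(k):=\langle\!\langle\mu_{\rho_z(k)}(\Omega)\rangle\!\rangle.\tag{18}$$

Thus any surviving purity lies outside $\Omega$ at most times. It could still have tunneled into an island. We exclude this by showing that it would have to return.

Let $\bar P(k)=\langle\!\langle P_z(k)\rangle\!\rangle$. By monotonicity we may assume $t\le\lceil\ell/D\rceil$. Suppose that $\bar P(t)\ge c_0>0$ along a subsequence.

Choose integers $N\to\infty$ with $N^N=o(Dt)$. Among the times $\lfloor tN^{-k}\rfloor$, $0\le k\le N$, there are two consecutive ones, $T'<T$, for which

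$$\bar P(T')-\bar P(T)\le|\Omega|/N,\qquad T'/T\to0,\qquad DT\to\infty.\tag{19}$$

Define

$$\Sigma_k=\int_\Omega\rho_z(k)^2d\nu(z),\qquad\Sigma=\frac1T\sum_{k=1}^T\Sigma_k,\qquad I_{jk}=\langle\!\langle\operatorname{Tr}(\rho_z(k)^2\Sigma_j)\rangle\!\rangle .$$

We have $0\le\Sigma_j\le\mathcal E_j(\Pi_\Omega)\le1$. Equation (4) shows that $I_{jk}=I_{kj}$.

Apply Eq. (4) to the vectors $\Sigma^{1/2}|w\rangle$, and use the Cauchy–Schwarz inequality twice. This gives

$$\frac1{T^2}\sum_{j,k=1}^TI_{jk}=\int_{\mathcal M}\langle w|\Sigma^2|w\rangle\,dw\ge\frac1{|M|}\Big(\int_M\langle w|\Sigma|w\rangle\,dw\Big)^2\ge\frac{c_0^2}{|M|}-o(1).\tag{20}$$

For the last step, Eq. (4) and Lemma 4 give

$$\int_M\langle w|\Sigma_k|w\rangle\,dw=\langle\!\langle\mu_{\rho_z(k)}(M)\rangle\!\rangle\ge\bar P(k)-o(1).$$

For an upper bound, let $j\le k$, $\rho=\rho_z(k-j)$ and $\rho'=\rho_z(k)=\mathcal E_j(\rho)$. Expanding the square gives

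$$\mathbb E\|V_j^\dagger\rho'V_j-\rho\|_2^2=P_z(k-j)-P_z(k).$$

For density matrices the trace norm satisfies $\|X^2-Y^2\|_1\le2\|X-Y\|_2$. Hence

$$\operatorname{Tr}(\rho'^2\Sigma_j)\le\mathbb E\operatorname{Tr}\big(V_j^\dagger\rho'^2V_j\,\Pi_\Omega\big)\le\mu_\rho(\Omega)+2\sqrt{P_z(k-j)-P_z(k)}.$$

If $k-j\ge T'$, integration over $z$ and Eq. (19) give

$$I_{jk}\le f(k-j)+2|\Omega|/\sqrt N .$$

The pairs with $|k-j|<T'$ form a vanishing fraction of all pairs, and each has $I_{jk}\le|\Omega|$. By Eq. (18), the left side of Eq. (20) therefore tends to zero.

This contradiction shows that $\bar P(t)\to0$, and completes the proof of Theorem 1(a).

## V. SENSITIVITY TO CHAOTIC AND REGULAR INITIAL STATES

The rest of Theorem 1 follows directly. Under the hypothesis of part (b), Eq. (8) gives $d_t(z)=O(\sqrt\ell\,h^b)$, so Lemma 2 gives $P_z(t)\to1$. Part (c) follows from Eq. (3) and $\|[\hat J,\rho]\|_2^2\le4\operatorname{Tr}\rho^2$.

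*Proof of Theorem 2.* We may take $h$ small. Use the coordinates of Eq. (11), with $N$ large and $\delta=1/8$. Let $\chi$ be a smooth cutoff equal to one near zero, and define the symbols

$$u=\chi(I/h^\delta),\qquad v=Iu,\qquad E=e^{i\vartheta}u .$$

Up to errors $O(h)$ in the symbol class,

$$u\circ\Phi^q=u,\qquad v\circ\Phi^q=v,\qquad E\circ\Phi^q=e^{i\omega}E+c_1v,$$

where $c_1$ is a fixed smooth function.

Let $\psi_k=U_q^k|z\rangle$, and let $\vartheta_k$ be the angle of $\Phi^{qk}z$. Consider the three norms

$$\|\operatorname{Op}(1-u)\psi_k\|,\qquad\|\operatorname{Op}(v)\psi_k\|,\qquad\|\operatorname{Op}(E-e^{i\vartheta_k})\psi_k\|.$$

All three are $O(\sqrt h)$ at $k=0$. By Eq. (12) with $D=0$, the first two increase by $O(h)$ per step. They therefore remain $O(\sqrt h)$ for $k\le h^{-1/2}$.

The third increases per step by at most $C\|\operatorname{Op}(v)\psi_k\|+O(h^{3/4})$. It is thus $O(\sqrt h\,(1+k))$ in the same range.

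For $0\le s\le q$ with $m(s)>0$, smooth division in the coordinates $(\vartheta,I)$ gives

$$J_s-J_s(\Phi^{qk}z)=f_1(E-e^{i\vartheta_k})+f_2v+f_3(1-u),$$

with symbols $f_1,f_2,f_3$ bounded uniformly in $k$ and $s$. Quantizing and using Eq. (12), we find

$$\|g_{qk+s}(z)\|\le C\sqrt h\,(1+k).$$

For $k>h^{-1/2}$ this bound is trivial. Hence $d_t(z)\le C\sqrt{Dht^3}$, and Lemma 2 proves the theorem. ∎

We can now compare the two kinds of initial state. For any fixed $D\in(0,1]$, the angle at time $\lfloor\alpha\ln(1/h)\rfloor$ tends to $0$ where $2\alpha\lambda(z)<1$ and to $\pi/2$ where $2\alpha\lambda(z)>1$. The average angle computed in Ref. [3] has the same limits in expectation. The switching time thus measures the Lyapunov exponent of the initial point.

For $h^{1/2}\ll D\le1$, there is a nonempty window

$$\max\{\ln(1/h),\,1/D\}\ll t\ll(Dh)^{-1/3}.$$

Throughout it, typical chaotic initial points give orthogonal conditional states, while points on Diophantine curves give parallel ones.

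For the pulsed model, recent preprints show that $\{\lambda>0\}$ has positive area for all sufficiently large $\xi$ [18,19], and that its complement has area $O(1/\ln\xi)$ [19]. Our proofs do not use these results. Together with them, Theorem 1 applies to nearly the whole phase space at large $\xi$, with no lower bound on $D$. For the sinusoidal model, Theorem 1 holds at all parameter values in Section II, but we do not prove that its numerically observed chaotic sea has positive area.

The results are asymptotic, and Theorem 1(a) gives no rate of convergence, so it makes no quantitative prediction at $h=0.25$. We have not treated the borderline $2\alpha\lambda=1$ or shown that the exponent $1/3$ in the regular time scale is optimal.

In summary, a positive Lyapunov exponent is enough to make independent measurement records produce orthogonal states. For typical chaotic initial points this happens exactly when the accumulated measurement strength $Dt$ is large and, to leading order, the time $\ln(1/h)/2\lambda$ has passed. Regular islands elsewhere in phase space cannot prevent it.
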